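\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\pRc}{\mathrm{pRc}}
\newcommand{\psc}{\mathrm{psc}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the cohomology of the space of Ricci-positive metrics:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 57R20, 57R22, 57R52, 58D17}

\begin{abstract}
We give a short proof of the theorem of Botvinnik, Ebert and Wraith on the
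rational cohomology of the space of Ricci positive metrics on a spin manifold
$N\sharp(S^n\times S^n)^{\sharp g}$. It reduces to showing that one explicit
commutator class has finite order, and we deduce this from the fact that a
reflection reverses its sign. No computation of the rational homotopy or
cohomology of a diffeomorphism group is needed.
\end{abstract}
\maketitle

\section{Introduction}

For a closed smooth manifold $M$, write $\Riem^{\pRc}(M)\subset\Riem^{\psc}(M)$
for the spaces of metrics of positive Ricci curvature and of positive scalar
curvature, both with the $C^\infty$-topology. If $M$ is spin and of dimension at
least six, the larger space has many nontrivial rational homotopy groups unless
it is empty \cite{BERW}. The proof uses surgery on metrics, which is not
available for the smaller space. Early results on $\Riem^{\pRc}(M)$ concerned
path components \cite{Wraith} and torsion in homotopy groups \cite{CSS}.
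Botvinnik, Ebert and Wraith \cite{BEW} then found rational cohomology in
positive degrees, for manifolds of large genus.

\begin{defn}
Put $W_g^{2n}=(S^n\times S^n)^{\sharp g}$. A closed manifold $M^{2n}$ has
\emph{genus at least $g$} if it is diffeomorphic to $N\sharp W_g^{2n}$ for some
closed manifold $N$.
\end{defn}

Their argument starts from a spin $M$-bundle whose Dirac operators have
rationally nontrivial index, over a base with finite fundamental group. The
difficulty is to find such a bundle. In \cite{BEW} the base is the classifying
space of the Torelli group of $W_g^{2n}$. Its fundamental group is controlled by
work of Kreck \cite{Kreck}, and its cohomology by work of Ebert and
Randal-Williams \cite{ERW}, which builds on the theory of stable moduli spaces
of manifolds \cite{GRW}.

The simplest earlier proof that we know, and the closest to ours, is due to
Frenck and Reinhold \cite{FR}. They plumb two families of disc bundles over a
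product of two spheres and then cap off the boundaries of the fibres. The
capping uses a delooping of the concordance fibre sequence, an induction over a
Whitehead tower and, above all, the vanishing of
$\pi_*(B\Diff_\partial(D^{2n}))\otimes\Q$ in a range of degrees. They take this
vanishing from Randal-Williams \cite{RW}, whose proof again relies on
\cite{GRW}. In a smaller range it is a theorem of Farrell and Hsiang \cite{FH},
which combines concordance stability and the finiteness of the groups of
homotopy spheres with Waldhausen's algebraic $K$-theory of spaces and Borel's
calculation of $K_*(\Z)\otimes\Q$.

We show that none of these calculations is necessary, by giving a direct proof
of the following statement.

\begin{MainThm}\label{main}
Let $M^{2n}$ be a closed spin manifold of genus at least $1$ with
$\Riem^{\pRc}(M)\neq\emptyset$. Let $i\geq2$ be an integer with $n\geq3i$ and
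$n+i\equiv0\pmod4$. Then $H^j(\Riem^{\pRc}(M);\Q)\neq0$ for $j=i-1$ or for
$j=2i-1$. In particular, this group is nonzero
\begin{enumerate}
\item[{\rm(1)}] for some $j\in\{3,7\}$, if $n=4q\geq12$;
\item[{\rm(2)}] for some $j\in\{2,5\}$, if $n=4q+1\geq9$;
\item[{\rm(3)}] for some $j\in\{1,3\}$, if $n=4q+2\geq6$;
\item[{\rm(4)}] for some $j\in\{4,9\}$, if $n=4q+3\geq15$.
\end{enumerate}
\end{MainThm}

The main theorem of \cite{BEW} is contained in (1)--(3). In these three cases it
assumes $n\geq14,11,8$ and genus at least $21,17,13$, and it gives a nonzero
group in some positive degree at most $7,5,3$. Theorem \ref{main} also follows
from \cite{FR}, where odd dimensions and some smaller values of $n$ are treated
as well. Our contribution is the proof.

\begin{corollary}
For $n$ and $i$ as in Theorem \ref{main}, its conclusion holds for $M=W_g^{2n}$
and every $g\geq1$, since these manifolds carry Ricci positive metrics
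\cite{ShaYang}.
\end{corollary}

We use the same two families of twists of $S^n\times S^n$ as \cite{FR}, but we
keep the fibre closed. The twists define a bundle over $S^i\vee S^i$, and the
only obstruction to extending it over $S^i\times S^i$ is their commutator, which
is supported in a disc. A reflection of the disc changes the sign of the
commutator class. On the other hand, it fixes every stabilised concordance.
Together these two observations show that the obstruction has finite order.

About diffeomorphisms of discs we quote only two results: the surjectivity part
of Igusa's stability theorem \cite{Igusa}, and the finiteness of the groups of
homotopy spheres \cite{KM}. Igusa's theorem is deep, but it computes no homotopy
group, and both results already underlie \cite{BEW} and \cite{FH}. We do not use
stable moduli spaces, algebraic $K$-theory or the cohomology of arithmetic
groups. The index theorem for families is replaced by Lichnerowicz's theorem for
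a single manifold.

Several of the ideas have a history. The commutator is a version with parameters
of the Milnor--Munkres--Novikov pairing, of the kind studied by Antonelli,
Burghelea and Kahn \cite{ABK}. Using an involution to separate surgery theory
from concordance theory in the stable range is a classical idea, see \cite{BL},
and the reflection involution is studied in \cite[\S6]{KRW}. The spectral
sequence argument in Theorem \ref{detect} is that of \cite[Theorem 2.1]{BEW}.
Lemma \ref{ahat} is known from \cite[\S5]{HSS} and \cite[Lemma 2.5]{FR}, and we
include a short derivation.

\section{Proofs}

Throughout, $i\geq2$ and $B=S^i\times S^i$. Homology and cohomology have
rational coefficients unless we say otherwise.

\subsection{A detection theorem}

\begin{theorem}\label{detect}
Let $E\to B$ be a smooth bundle with closed fibre $M$, such that $E$ is spin and
$\hat A(E)\neq0$. If $\Riem=\Riem^{\pRc}(M)$ is nonempty, then
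$H^{i-1}(\Riem)\neq0$ or $H^{2i-1}(\Riem)\neq0$.
\end{theorem}

\begin{proof}
Suppose that both groups vanish, so that $H_{i-1}(\Riem)=H_{2i-1}(\Riem)=0$. Let
$T\to B$ be the associated bundle with fibre $\Riem$. As $B$ is simply
connected, its Serre spectral sequence has $E^2_{p,q}=H_p(B)\otimes H_q(\Riem)$.
The differentials leaving position $(2i,0)$ can only hit the positions $(i,i-1)$
and $(0,2i-1)$, where the groups are zero. Since $\Riem\neq\emptyset$, it
follows that $H_{2i}(T)\to H_{2i}(B)$ is onto.

Framed bordism agrees rationally with homology. So there are a closed stably
framed manifold $X^{2i}$ and a map $X\to T$ whose projection $\psi\colon X\to B$
has nonzero degree. By homotopy lifting we may take $\psi$ to be smooth. Both
$X$ and $B$ are stably parallelisable, so the stable tangent bundle of the
manifold $\psi^*E$ is pulled back from that of $E$. Hence $\psi^*E$ is spin, and
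\[
\hat A(\psi^*E)=\deg(\psi)\,\hat A(E)\neq0 .
\]

The map $X\to T$ is a continuous family of metrics of positive scalar curvature
on the fibres of $\psi^*E\to X$. This curvature condition is open, so a fine
partition of unity on $X$ lets us replace the family by a smooth one. Extend it
to a metric for which $\psi^*E\to X$ is a Riemannian submersion. When the metric
on $X$ is scaled up, the scalar curvature of $\psi^*E$ converges uniformly to
that of the fibres, by O'Neill's formula \cite[Chapter 9]{Besse}. Thus $\psi^*E$
has a metric of positive scalar curvature. This contradicts Lichnerowicz's
theorem \cite{Lich} that the $\hat A$-genus of a closed spin manifold with such
a metric is zero.
\end{proof}

\subsection{Diffeomorphisms of discs and the reflection}

Let $J=[-1,1]$ and $d\geq5$. We write $\Diff_\partial(J^d)$ for the group of
diffeomorphisms of $J^d$ that are the identity near the boundary. The
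\emph{concordance group} $C(J^d)$ consists of the diffeomorphisms of
$J^d\times[0,1]$ that are the identity near
$J^d\times\{0\}\cup\partial J^d\times[0,1]$. Restriction to $J^d\times\{1\}$
gives a homotopy fibre sequence
$\Diff_\partial(J^{d+1})\to C(J^d)\to\Diff_\partial(J^d)$, and there are exact
sequences of abelian groups
\begin{equation}\label{exact}
\pi_j(C(J^d))\longrightarrow\pi_j(\Diff_\partial(J^d))
\stackrel{\delta}{\longrightarrow}
\begin{cases}
\pi_{j-1}(\Diff_\partial(J^{d+1})) & j\geq1,\\
\Theta_{d+1} & j=0.
\end{cases}
\end{equation}
For $j=0$ this is the usual identification, by the $h$-cobordism theorem, of
concordance classes of diffeomorphisms with homotopy spheres. The group
$\Theta_{d+1}$ is finite \cite{KM}.

Let $\rho$ denote conjugation by the reflection in the first coordinate. It acts
on the whole fibre sequence, so it commutes with the first map in \eqref{exact},
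and with $\delta$ when $j\geq1$.

We recall the stabilisation map $C(J^{d-1})\to C(J\times J^{d-1})$; formulas can
be found in \cite[\S2.2]{GKK}. It is defined on the weakly equivalent subgroup
of concordances $\phi$ that have product form near $J^{d-1}\times\{1\}$. The
rectangle $J\times[0,1]$ contains the half-disc of radius $1$ centred at
$(0,1)$. Parametrise each of its radii by $[0,1]$, from the arc to the centre.
The stabilisation of $\phi$ acts as $\phi$ on the product of $J^{d-1}$ with each
radius, and as the identity elsewhere. The reflection of $J$ just permutes the
parametrised radii. Hence \emph{every stabilised concordance is fixed by
$\rho$}.

\begin{theorem}[Igusa {\cite[p.~6]{Igusa}}]\label{igusa}
If $d-1\geq\max\{2j+7,3j+4\}$, then stabilisation induces a surjection
$\pi_j(C(J^{d-1}))\to\pi_j(C(J^d))$.
\end{theorem}

\begin{lemma}\label{odd}
Let $j\geq0$ and $d\geq\max\{2j+8,3j+5\}$. Then every
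$\sigma\in\pi_j(\Diff_\partial(J^d))$ with $\rho\sigma=-\sigma$ has finite
order.
\end{lemma}

\begin{proof}
We use induction on $j$. The class $\delta\sigma$ has finite order, say $k$. For
$j=0$ this holds because $\Theta_{d+1}$ is finite. For $j\geq1$ it holds by the
inductive hypothesis for $(j-1,d+1)$, because $\rho\delta\sigma=-\delta\sigma$.
By \eqref{exact}, the class $k\sigma$ comes from $\pi_j(C(J^d))$. By Theorem
\ref{igusa} and the observation preceding it, $\rho$ acts trivially on that
group. Therefore $k\sigma=\rho(k\sigma)=-k\sigma$, and $2k\sigma=0$.
\end{proof}

\subsection{A bundle over \texorpdfstring{$S^i\times S^i$ and its $\hat A$-genus}{a product of spheres and its A-hat genus}}

From now on $n\geq3i$ and $n+i=4a$. Then $n-1>2a$, so $p_a$ is one of the
polynomial generators of $H^*(BSO(n-1))$ and is therefore nonzero on
$\pi_{4a}(BSO(n-1))$. Choose an oriented vector bundle $V\to S^{4a}$ of rank
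$n-1$ with $p_a(V)\neq0$. We regard every sphere $S^k$ as $\R^k\cup\{\infty\}$,
and represent the clutching function of $V$ by a smooth map
\[
\alpha\colon\R^{i-1}\times\R^n\longrightarrow SO(n-1)\subset SO(n)
\]
that equals $1$ outside the ball of radius $\frac12$. Here $SO(n-1)$ is the
subgroup fixing the first basis vector, and we set $\alpha=1$ if either argument
is $\infty$. For $s,t\in S^{i-1}$ define diffeomorphisms of $W=S^n\times S^n$ by
\[
f_s(x,y)=(x,\alpha(s,x)y),\qquad h_t(x,y)=(\alpha(t,y)x,y).
\]
They belong to the group $G$ of diffeomorphisms of $W$ that fix pointwise a
small disc $D$ around $(\infty,\infty)$. We obtain based maps
$f,h\colon S^{i-1}\to G$.

\begin{lemma}\label{samelson}
The Samelson product $\langle f,h\rangle\in\pi_{2i-2}(G)$ has finite order.
\end{lemma}

\begin{proof}
By definition, $\langle f,h\rangle$ is represented by the commutator map
$(s,t)\mapsto[f_s,h_t]$ on $S^{i-1}\wedge S^{i-1}$. Both $f_s$ and $h_t$
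preserve $|x|$ and $|y|$. Moreover, $f_s$ is the identity where $|x|\geq\frac12$
and $h_t$ is the identity where $|y|\geq\frac12$. So $[f_s,h_t]$ is supported in
$\{|x|,|y|\leq\frac12\}\subset J^{2n}$, and the commutator map defines a class
$\sigma\in\pi_{2i-2}(\Diff_\partial(J^{2n}))$ which maps to
$\langle f,h\rangle$.

Let a bar denote the change of sign of the first coordinate of a vector. Since
$\alpha$ has values in $SO(n-1)$, conjugation by $(x,y)\mapsto(\bar x,y)$ fixes
$h_t$. In the formula for $f_s$ it replaces $\alpha(s,x)$ by $\alpha(s,\bar x)$.
The two reflections $(s,x)\mapsto(s,\bar x)$ and $(s,x)\mapsto(\bar s,x)$ are
joined by a path in $O(i-1+n)$. Hence $\alpha(s,\bar x)$ is homotopic to
$\alpha(\bar s,x)$ through smooth maps that equal $1$ outside the ball of radius
$\frac12$. During this homotopy the commutators with $h_t$ remain in
$\Diff_\partial(J^{2n})$. Thus $\rho\sigma$ is represented by
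$(s,t)\mapsto[f_{\bar s},h_t]$, which means that $\rho\sigma=-\sigma$. Lemma
\ref{odd} applies with $j=2i-2$ and $d=2n$, because
$2n\geq6i\geq\max\{4i+4,6i-1\}$.
\end{proof}

Let $m\geq1$ be the order of $\langle f,h\rangle$, and let $f^m$ be the
pointwise power. The Samelson product is bilinear, and up to sign it corresponds
to the Whitehead product in $BG$ \cite[Chapter X]{Whitehead}. So the classes in
$\pi_i(BG)$ given by $f^m$ and $h$ have trivial Whitehead product. In other
words, the $W$-bundle over $S^i\vee S^i$ with clutching functions $f^m$ and $h$
extends to a bundle
\[
W\longrightarrow E_0\longrightarrow B=S^i\times S^i
\]
with structure group $G$. We choose its transition functions to be smooth. It
contains the trivial disc bundle $B\times D$.

\begin{lemma}\label{classes}
The closed manifold $E_0$ of dimension $8a$ is spin and has signature zero. Its
rational Pontrjagin classes satisfy $p_l=0$ for $0<l<a$ and $p_a^2\neq0$.
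\end{lemma}

\begin{proof}
As $n>\dim B$, the Serre spectral sequence of $E_0\to B$ collapses for degree
reasons, and restriction to the fibre is an isomorphism in degrees $n$ and $2n$.
Hence the two standard generators of $H^n(W)$ extend uniquely to classes
$\xi_1,\xi_2\in H^n(E_0)$, and $\xi_1^2=\xi_2^2=0$. By the Leray--Hirsch
theorem, $H^*(E_0)\cong H^*(B\times W)$ as rings. In particular the signature
vanishes.

In positive degrees below $4a=n+i$, the cohomology of $E_0$ with coefficients in
$\Q$ or $\Z/2$ lies in degrees $i$, $2i$ and $n$. It is detected on the section
$B\times\{(\infty,\infty)\}$ in the first two cases, and on the fibre in the
third. The tangent bundle $TE_0$ is stably trivial on both of these
submanifolds. So $w_1$, $w_2$ and the $p_l$ with $0<l<a$ vanish.

Let $S^i_1,S^i_2\subset B$ and $S^n_1,S^n_2\subset W$ be the factors through the
points $(\infty,\infty)$, and let $b_1,b_2\in H^i(B)$ be the standard
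generators. All $f_s$ and $h_t$ fix $S_1^n\vee S_2^n$ pointwise. Thus $E_0$
contains the four products $S^i_k\times S^n_l$, $k,l\in\{1,2\}$, and up to sign
their fundamental classes are dual to the basis $b_k\xi_l$ of $H^{4a}(E_0)$. The
bundle $TE_0$ is stably isomorphic to the vertical tangent bundle. On
$S^i_k\times S^n_l$ the latter is clutched by the derivative along $S^n_l$ of
$f_s^m$ (if $k=1$) or of $h_t$ (if $k=2$).

If $k\neq l$ this derivative is the identity. If $k=l=1$ it is
$\id\oplus\alpha^m$, as one sees in the normal coordinate $y/|y|^2$, and if
$k=l=2$ it is likewise $\alpha\oplus\id$. In these two cases $TE_0$ is stably
the pullback of $V^{\oplus m}$, respectively $V$, along a map
$S^i\times S^n\to S^{4a}$ of degree $\pm1$. It follows that
\[
p_a=\lambda\,b_1\xi_1+\mu\,b_2\xi_2\quad\text{with }\lambda,\mu\neq0,
\qquad\text{and so}\qquad p_a^2=2\lambda\mu\,b_1\xi_1b_2\xi_2\neq0.\qedhere
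\]
\end{proof}

\begin{lemma}\label{ahat}
Let $Y$ be a closed connected oriented $8a$-manifold of signature zero, with
$p_l=0$ for $0<l<a$ and $p_a^2\neq0$. Then $\hat A(Y)\neq0$.
\end{lemma}

\begin{proof}
Write the total $\hat A$-class of $Y$ as $\exp(\sum_{l\geq a}u_l)$ with
$u_l\in H^{4l}(Y)$. Then $u_a=-\frac{|B_{2a}|}{2(2a)!}\,p_a$, where $B_{2a}\neq0$
is a Bernoulli number \cite[\S1]{Hirzebruch}, so $u_a^2\neq0$. The
characteristic series $Q(z)=\frac{z/2}{\sinh(z/2)}$ of $\hat A$ and
$z/\tanh z$ of $L$ satisfy $z/\tanh z=Q(2z)^2/Q(4z)$. Hence the total $L$-class
is $\exp(\sum_{l\geq a}(2\cdot4^l-16^l)u_l)$. With $\tau=4^a$, the signature
theorem gives
\[
\tau^2(2-\tau^2)\,u_{2a}+\tfrac12\tau^2(2-\tau)^2\,u_a^2=0 .
\]
Solving for $u_{2a}$, we find that the top component of the $\hat A$-class is
\[
u_{2a}+\tfrac12u_a^2=\frac{(\tau-1)^2}{\tau^2-2}\,u_a^2\neq0.\qedhere
\]
\end{proof}

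\begin{proof}[Proof of Theorem \ref{main}]
By assumption $M\cong N\sharp W$. Let $E\to B$ be the fibrewise connected sum of
$B\times N$ and $E_0$, formed along $B\times D$. This is a smooth $M$-bundle.
Its total space is glued from two spin manifolds along the simply connected
hypersurface $B\times S^{2n-1}$, so it is spin. It is oriented cobordant to
$(B\times N)\sqcup E_0$, and $B\times N$ bounds. Therefore
$\hat A(E)=\hat A(E_0)$, which is nonzero by Lemmas \ref{classes} and
\ref{ahat}. Theorem \ref{detect} now gives the first assertion. Statements
(1)--(4) are the cases $i=4,3,2,5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} P.~Antonelli, D.~Burghelea and P.~J.~Kahn, \emph{The non-finite
homotopy type of some diffeomorphism groups}, Topology 11 (1972), 1--49.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BERW} B.~Botvinnik, J.~Ebert and O.~Randal-Williams, \emph{Infinite
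loop spaces and positive scalar curvature}, Invent. Math. 209 (2017), 749--835.

\bibitem{BEW} B.~Botvinnik, J.~Ebert and D.~J.~Wraith, \emph{On the topology of
the space of Ricci-positive metrics}, Proc. Amer. Math. Soc. 148 (2020),
3997--4006; arXiv:1809.11050.

\bibitem{BL} D.~Burghelea and R.~Lashof, \emph{Geometric transfer and the
homotopy type of the automorphism groups of a manifold}, Trans. Amer. Math. Soc.
269 (1982), 1--38.

\bibitem{CSS} D.~Crowley, T.~Schick and W.~Steimle, \emph{Harmonic spinors and
metrics of positive curvature via the Gromoll filtration and Toda brackets},
J. Topol. 11 (2018), 1077--1099.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Torelli spaces of
high-dimensional manifolds}, J. Topol. 8 (2015), 38--64.

\bibitem{FH} F.~T.~Farrell and W.~C.~Hsiang, \emph{On the rational homotopy
groups of the diffeomorphism groups of discs, spheres and aspherical manifolds},
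Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978, 325--337.

\bibitem{FR} G.~Frenck and J.~Reinhold, \emph{Bundles with non-multiplicative
$\hat A$-genus and spaces of metrics with lower curvature bounds}, Int. Math.
Res. Not. (2022); arXiv:2010.04588.

\bibitem{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of
high-dimensional manifolds}, Acta Math. 212 (2014), 257--377.

\bibitem{GKK} T.~Goodwillie, M.~Krannich and A.~Kupers, \emph{Stability of
concordance embeddings}, arXiv:2207.13216.

\bibitem{HSS} B.~Hanke, T.~Schick and W.~Steimle, \emph{The space of metrics of
positive scalar curvature}, Publ. Math. IH\'ES 120 (2014), 335--367.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Topological methods in algebraic
geometry}, third edition, Springer, 1966.

\bibitem{Igusa} K.~Igusa, \emph{The stability theorem for smooth
pseudoisotopies}, $K$-Theory 2 (1988), 1--355.

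\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres: I},
Ann. of Math. 77 (1963), 504--537.

\bibitem{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of
$(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology,
Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem{KRW} A.~Kupers and O.~Randal-Williams, \emph{On diffeomorphisms of
even-dimensional discs}, arXiv:2007.13884.

\bibitem{Lich} A.~Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci.
Paris 257 (1963), 7--9.

\bibitem{RW} O.~Randal-Williams, \emph{An upper bound for the pseudoisotopy
stable range}, Math. Ann. 368 (2017), 1081--1094.

\bibitem{ShaYang} J.-P.~Sha and D.-G.~Yang, \emph{Positive Ricci curvature on
the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991),
127--137.

\bibitem{Whitehead} G.~W.~Whitehead, \emph{Elements of homotopy theory},
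Springer, 1978.

\bibitem{Wraith} D.~J.~Wraith, \emph{On the moduli space of positive Ricci
curvature metrics on homotopy spheres}, Geom. Topol. 15 (2011), 1983--2015.

\end{thebibliography}
\end{document}
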